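\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,tikz-cd,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Acal}{\mathcal A}\newcommand{\Bcal}{\mathcal B}
\newcommand{\Ccal}{\mathcal C}\newcommand{\Dcal}{\mathcal D}
\newcommand{\Ecal}{\mathcal E}\newcommand{\Fcal}{\mathcal F}
\newcommand{\Kcal}{\mathcal K}\newcommand{\Ncal}{\mathcal N}
\newcommand{\Pcal}{\mathcal P}\newcommand{\Wcal}{\mathcal W}
\newcommand{\bB}{\mathbb B}\newcommand{\bS}{\mathbb S}\newcommand{\bT}{\mathbb T}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}\newcommand{\bfE}{\mathbf E}
\newcommand{\Kth}{\mathrm K}\newcommand{\THH}{\mathrm{THH}}
\newcommand{\TC}{\mathrm{TC}}\newcommand{\TR}{\mathrm{TR}}
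\newcommand{\rP}{\mathrm P}\newcommand{\rT}{\mathrm T}
\newcommand{\rD}{\mathrm D}\newcommand{\rR}{\mathrm R}
\newcommand{\cyc}{\mathrm{cyc}}\newcommand{\nil}{\mathrm{nil}}
\newcommand{\Lace}{\mathrm{Lace}}\newcommand{\Nil}{\mathrm{Nil}}
\newcommand{\Ind}{\mathrm{Ind}}\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\BiMod}{\mathrm{BiMod}}\newcommand{\Perf}{\mathrm{Perf}}
\newcommand{\Sp}{\mathrm{Sp}}\newcommand{\map}{\mathrm{map}}
\newcommand{\fib}{\mathrm{fib}}\newcommand{\cofib}{\mathrm{cofib}}
\newcommand{\id}{\mathrm{id}}\newcommand{\mm}{/\!\!/}
\DeclareMathOperator*{\colim}{colim}

\title{The radius of convergence of algebraic K-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Harpaz, Nikolaus and Saunier identified THH with the first Goodwillie derivative of the K-theory of a stable category with coefficients in a bimodule. We determine when K-theory can be recovered from its Taylor tower. For any stable category $\Ccal$ with a set of generators, in particular for any ring spectrum, the tower converges on all $c$-connective bimodules $M$ if and only if the connectivity of $\THH(\Ccal,M^n)$ tends to infinity for all such $M$. The proof rests on a sharp estimate for the remainder of the tower, which requires neither a weight structure nor a bound on the mapping spectra of $\Ccal$. The same methods give a Dundas--Goodwillie--McCarthy theorem for nonconnective rings.
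\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Goodwillie proposed to study relative algebraic K-theory in two steps: compute its derivatives, then show that it is analytic, so that the derivatives control its values. For connective rings both steps have been carried out. The first derivative is topological Hochschild homology, by a theorem of Dundas and McCarthy \cite{DM}. Lindenstrauss and McCarthy \cite{LM} described the whole Taylor tower of the K-theory of parametrized endomorphisms and proved that it converges on $1$-connective bimodules. The comparison with topological cyclic homology \cite{McC,DGM} follows the same plan.

Harpaz, Nikolaus and Saunier \cite{HNS} freed the first step from all connectivity assumptions. They consider \emph{laced categories} $(\Ccal,M)$, where $\Ccal$ is a stable category and $M$ is a $\Ccal$-bimodule, that is, a colimit-preserving endofunctor of $\Ind(\Ccal)$. Let $\Lace(\Ccal,M)$ be the category of pairs $(X\in\Ccal,\ f\colon X\to MX)$, and put
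\[
\Kth^{\cyc}(\Ccal,M):=\fib\big(\Kth(\Lace(\Ccal,M))\to\Kth(\Ccal)\big).
\]
Their main theorem says that the trace map induces an equivalence
\begin{equation}\label{eq:HNS}
\rP_1\Kth^{\cyc}(\Ccal,M)\simeq\THH(\Ccal,M),
\end{equation}
where $\rP_n$ is the $n$-excisive approximation in the variable $M$. The left hand side is a colimit over all suspensions of $M$, so \eqref{eq:HNS} gives no bound on the error of the approximation at $M$ itself.

In this article we carry out the second step in the same generality. We study the \emph{remainders}
\[
\rR_n(\Ccal,M):=\fib\big(\Kth^{\cyc}(\Ccal,M)\to\rP_n\Kth^{\cyc}(\Ccal,M)\big),
\]
of which $\rR_1$ is the fibre of the trace map. Choose a set $G$ of objects of $\Ccal$ which generates $\Ind(\Ccal)$. For $c\in\Z$, let $\bB_c$ be the class of bimodules $M$ such that $M(x,y)=\map(x,My)$ is $c$-connective for all $x,y\in G$. We think of it as a ball around $0$. Write $M^n$ for the $n$-fold composite of $M$. If $\Ccal=\Perf(R)$ and $G=\{R\}$, then $\bB_c$ consists of the bimodules with $c$-connective underlying spectrum, and $M^n=M^{\otimes_Rn}$. Our main result is the following.

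\begin{thm}\label{thm:radius}
Let $\Ccal$ be any stable category, $G$ a set of generators and $c\in\Z$. The following are equivalent.
\begin{enumerate}
\item[(i)] For every $M\in\bB_c$, the connectivity of $\THH(\Ccal,M^n)$ tends to infinity with $n$.
\item[(ii)] For every $M\in\bB_c$, the map $\Kth^{\cyc}(\Ccal,M)\to\lim_n\rP_n\Kth^{\cyc}(\Ccal,M)$ is an equivalence.
\item[(iii)] The connectivity of $\rR_n(\Ccal,M)$ tends to infinity with $n$, uniformly for $M\in\bB_c$.
\end{enumerate}
\end{thm}

The $n$-th layer of the tower is built from $\THH(\Ccal,M^n)$, so (i) says that the terms of the Taylor series tend to zero. Thus K-theory is the sum of its Taylor series on every ball on which that series converges, and on no other ball. One cannot replace the ball by a single bimodule: the whole tower may vanish at $M$ while $\Kth^{\cyc}(\Ccal,M)$ does not (Example~\ref{ex:flat}).

There is nevertheless a good sufficient condition at a single bimodule. It is suggested by the identity $-\log\det(1-M)=\sum_n\mathrm{tr}(M^n)/n$ for a trace class operator of spectral radius less than one. For $x\in\Ind(\Ccal)$ and a colimit-preserving functor $\phi\colon\Ind(\Ccal)\to\Sp$, let $x\otimes\phi$ be the \emph{rank one} bimodule $X\mapsto\phi(X)\otimes x$.

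\begin{defi}\label{def:gauge}
A \emph{gauge} on $\Ccal$ consists of a set $S$ of objects of $\Ccal$ and a set $\Phi$ of colimit-preserving functors $\Ind(\Ccal)\to\Sp$, such that $\phi(x)$ is connective for all $x\in S$ and $\phi\in\Phi$. A bimodule is \emph{$c$-small} if it is built from the bimodules $\Sigma^cx\otimes\phi$ by colimits and extensions. The gauge is \emph{$M$-stable} if $\phi M\in\Phi$ for all $\phi\in\Phi$. We call $M$ \emph{topologically nilpotent} if $M^k$ is $1$-small for some $k\geq1$ and some $M$-stable gauge.
\end{defi}

The set $S$ need not generate, and nothing is assumed about the maps between its objects.

\begin{thm}\label{thm:remainder}
Let $(\Ccal,M)$ be a laced category, $n\geq0$ and $c\geq1$. If $M^{n+1}$ is $c$-small for an $M$-stable gauge, then $\rR_n(\Ccal,M)$ is $c$-connective. In particular, the Taylor tower converges at every topologically nilpotent bimodule.
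\end{thm}

\begin{cor}\label{cor:cases}
Let $(\Ccal,M)$ be a laced category.
\begin{enumerate}
\item If $M^{n+1}\simeq0$, then $\rR_n(\Ccal,M)\simeq0$. In particular, the trace map $\Kth^{\cyc}(\Ccal,M)\to\THH(\Ccal,M)$ is an equivalence whenever $M^2\simeq0$.
\item Suppose that $\THH(\Ccal,-)$ sends $\bB_0$ to $(-d)$-connective spectra. If $M\in\bB_c$ with $c>d$, then $\rR_n(\Ccal,M)$ is $(n+1)(c-d)$-connective.
\item Under the same assumption on $\Ccal$, if $M^m\in\bB_{d+1}$ for all large $m$, then $M$ is topologically nilpotent.
\end{enumerate}
\end{cor}

The estimate is sharp (Example~\ref{ex:sharp}). The assumption in (2) holds with $d=0$ for $(-1)$-connective rings. It holds with some $d$ for every smooth algebra over a connective commutative ring spectrum, even if its homotopy groups are unbounded in both directions.

Our estimates also apply to maps of rings without a section, and this leads to a comparison with $\TC$.

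\begin{thm}\label{thm:DGM}
Let $A\to B$ be a map of $\mathbb E_1$-rings with fibre $I$, such that $\THH(A,I^{\otimes_Am})$ is bounded below for each $m\geq2$. Assume that either
\begin{enumerate}
\item[(a)] the $A$-bimodule $I$ is topologically nilpotent, or
\item[(b)] the map is a square-zero extension and the $A$-bimodule $\Sigma I$ is topologically nilpotent.
\end{enumerate}
Then the following square is cartesian:
\[
\begin{tikzcd}
\Kth(A)\ar[r]\ar[d]&\TC(A)\ar[d]\\
\Kth(B)\ar[r]&\TC(B).
\end{tikzcd}
\]
\end{thm}

For instance, if $A$ satisfies the assumption of Corollary~\ref{cor:cases}(2), the theorem applies to all maps with $(d+1)$-connective fibre and all square-zero extensions with $d$-connective fibre. For connective rings this recovers the theorem of \cite{DGM}, which our proof does not use.

The arguments have three main ingredients. First, killing a rank one bimodule $x\otimes\phi$ changes K-theory by the reduced K-theory of a ring $\bS\oplus\phi(x)$, in analogy with $\det(1+x\otimes\phi)=1+\phi(x)$. This ring can be connective even when $\Ccal$ is not. Second, two directions of a cube of algebras can be merged into one, which turns a connectivity estimate into a higher excision estimate. Third, Brown--Comenetz duality shows that $\THH$ detects the cells of a bimodule. It produces a gauge when (i) holds, and a divergent series of K-theory classes when (i) fails.

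Let us comment on related work. Ramzi \cite{RamziThesis} also proved \eqref{eq:HNS}, and computed the first derivative of other localising invariants. The identification of the tower $\rP_n\Kth^{\cyc}$ with the truncations of $\TR$ is announced in \cite{HNS}; see also \cite{Saunier}. We neither use nor reprove it. Granting it, (ii) reads $\Kth^{\cyc}(\Ccal,M)\simeq\TR(\Ccal,M)$.

The Dundas--Goodwillie--McCarthy theorem was extended to bounded weight structures by Elmanto and Sosnilo \cite{ES}, to certain $(-1)$-connective rings by Levy \cite{Levy}, and to $c$-categories by Levy and Sosnilo \cite{LS}. In these settings all mapping spectra are bounded below, which we do not require. On the other hand, their results concern all truncating invariants, whereas Theorem~\ref{thm:DGM} only concerns the fibre of the cyclotomic trace.

Our main tool is the gluing construction of Land and Tamme \cite{LT1,LT2}. Efimov \cite{Efimov} used towers of deformed tensor algebras to prove coconnectivity estimates in the presence of a t-structure, and the cell decomposition in \S\ref{ssec:estimate} is a rank one variant of that idea. The coconnective side is studied further by He \cite{He}, who also extends the Land--Tamme squares to monads.

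\subsection{Conventions}
Categories are $\infty$-categories. A \emph{localising invariant} is a functor from small stable categories to a presentable stable category which sends Karoubi sequences to fibre sequences. We also require it to preserve filtered colimits. We evaluate it on a compactly generated category by passing to compact objects. Unlike \cite{HNS}, we write $\Kth$ for nonconnective K-theory. This does not affect \eqref{eq:HNS}, as the two versions agree in positive degrees. Cyclotomic spectra and $\TC$ are those of \cite{NS}.

We write $\langle\mathcal X\rangle$ for the closure of a class $\mathcal X$ under colimits and extensions; it need not be closed under desuspension. Composition of bimodules is written as a product, with unit $1$.

For Goodwillie calculus we follow \cite[\S6.1]{HA}. Given an object $X$ and a finite set $U$, let $X*U$ be the pushout under $X$ of $U$ copies of the final object. Then
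\[
\rT_nF(X)=\lim_{\emptyset\neq U\subseteq\{0,\dots,n\}}F(X*U),\qquad \rP_nF=\colim_k\rT_n^kF .
\]
When the source is pointed, $\partial_nF$ denotes the multilinearised $n$-th cross-effect. The fibre of $\rP_nF\to\rP_{n-1}F$ is then $\rD_nF(X)\simeq\partial_nF(X,\dots,X)_{h\Sigma_n}$.

\section{Small bimodules}

In this section we record the formal properties of gauges, and explain how to obtain gauges from information about $\THH$.

\subsection{Gauges}
For bimodules $P$ and $Q$ we have
\begin{equation}\label{eq:rankone}
P(x\otimes\phi)Q\simeq Px\otimes\phi Q,\qquad \THH(\Ccal,x\otimes\phi)\simeq\phi(x).
\end{equation}
The second formula is proved in \cite[\S4.1]{HNS} for $x\in\Ccal$ and $\phi$ corepresentable, and follows in general by taking colimits. Given a gauge $(S,\Phi)$ and a bimodule $M$, we write $\Ncal_c$ for the class of $c$-small bimodules and put
\[
\Wcal^m:=\langle M^j\mid j\geq m\rangle\qquad(m\geq0).
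\]
Note that $1\in\Wcal^0$ and $\Wcal^a\Wcal^b\subseteq\Wcal^{a+b}$.

\begin{lmm}\label{lmm:gauge}
\leavevmode
\begin{enumerate}
\item We have $\Ncal_a\Ncal_b\subseteq\Ncal_{a+b}$. If $N\in\Ncal_c$, then $\THH(\Ccal,N)$ is $c$-connective, and so is $\phi(Nx)$ for $x\in S$ and $\phi\in\Phi$.
\item If the gauge is $M$-stable and $M^m\in\Ncal_c$, then $\Wcal^m\subseteq\Ncal_c$. Hence $M^k\in\Ncal_1$ implies $\Wcal^m\subseteq\Ncal_{\lfloor m/k\rfloor}$ for $m\geq k$.
\item If $M\in\Ncal_0$, then adjoining all $\phi M^j$ to $\Phi$ gives an $M$-stable gauge.
\end{enumerate}
\end{lmm}
\begin{proof}
Part (1) can be checked on rank one generators, where it follows from \eqref{eq:rankone} and $(x\otimes\phi)(y\otimes\psi)\simeq\phi(y)\otimes(x\otimes\psi)$. For (2), stability gives $\Ncal_cM\subseteq\Ncal_c$. For (3), the spectra $\phi(M^jx)$ are connective by (1).
\end{proof}

\subsection{Detecting cells with THH}
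Fix a set of generators $G$, and put
\[
\Fcal_a:=\langle\Sigma^ay\otimes\map(x,-)\mid x,y\in G\rangle .
\]
For a ring $R$, these are the bimodules built from $\Sigma^aR\otimes R$. The proof of the next lemma is the usual argument with phantom maps and character duals.

\begin{lmm}\label{lmm:duality}
Let $P$ be a bimodule and $a\in\Z$.
\begin{enumerate}
\item If $P\in\Fcal_a$ and $N\in\bB_0$, then $PN$ is $a$-small for the gauge $(G,\{\map(x,N-)\}_{x\in G})$. In particular, $\THH(\Ccal,PN)$ is $a$-connective.
\item If $P\notin\Fcal_a$, then there are $i<a$, a map $P'\to P$ with $P'\in\Fcal_i$, and $N\in\bB_0$, such that $\pi_i\THH(\Ccal,P'N)\to\pi_i\THH(\Ccal,PN)$ is nonzero.
\end{enumerate}
\end{lmm}
\begin{proof}
Part (1) follows from \eqref{eq:rankone}. For (2), the compact bimodule $y\otimes\map(x,-)$ corepresents $Z\mapsto Z(y,x)$. So $\Fcal_0$ is the connective part of a t-structure on $\BiMod(\Ccal)$, in which $Z$ is $i$-coconnective exactly when the $Z(y,x)$ with $x,y\in G$ have no homotopy above degree $i$. Its homotopy objects $\pi_i^\heartsuit$ commute with filtered colimits. Since $G$ generates, only $0$ is $i$-coconnective for all $i$. Hence $\pi_i^\heartsuit P\neq0$ for some $i<a$. Put $P'=\tau_{\geq i}P$ and $Z=\tau_{\leq i}P$.

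Write $X^*$ for the Brown--Comenetz dual of a spectrum $X$, and define a bimodule by $Z^*(x,y)=Z(y,x)^*$. Then $N:=\Sigma^iZ^*$ lies in $\bB_0$. For any bimodule $Q$ we have $\THH(\Ccal,QZ^*)\simeq\int^{x,y}Q(x,y)\otimes Z^*(y,x)$, and therefore
\[
\THH(\Ccal,QZ^*)^*\simeq\map(Q,Z^{**}).
\]
So the map $P\to Z\to Z^{**}$ is a character of $\pi_i\THH(\Ccal,PN)$. It suffices to show that its restriction to $P'$ is nonzero.

Suppose it is zero. For compact $Q$ we have $\map(Q,Z^{**})\simeq\map(Q,Z)^{**}$, so $\pi_0\map(Q,Z)$ injects into $\pi_0\map(Q,Z^{**})$. Hence every composite $Q\to P'\to Z$ with $Q$ compact is null. As $P'$ is a filtered colimit of compact bimodules, $P'\to Z$ is zero on $\pi_i^\heartsuit$. But it induces the identity of $\pi_i^\heartsuit P\neq0$, a contradiction.
\end{proof}

\begin{ex}\label{ex:bounded}
Taking $P=1$, we see that $\THH(\Ccal,-)$ sends $\bB_0$ to $(-d)$-connective spectra if and only if $1\in\Fcal_{-d}$. For a ring $R$, the skeleta of the bar resolution build the bimodule $R$ from the bimodules $R\otimes(\Sigma(R/\bS))^{\otimes j}\otimes R$. So we may take $d=0$ if $R$ is $(-1)$-connective. If $R$ is a smooth algebra over a connective $\mathbb E_\infty$-ring $k$, then $R$ is compact over $R\otimes_kR^{\mathrm{op}}$, so $R\in\langle\Sigma^{-d}R\otimes_kR\rangle\subseteq\Fcal_{-d}$ for some $d$.
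\end{ex}

\section{Higher excision}

Our goal in this section is Proposition~\ref{prop:tower}, a remainder estimate for K-theory as a functor on algebras.

By an \emph{algebra} we mean an algebra $A$ in $\BiMod(\Ccal)$, that is, a colimit-preserving monad on $\Ind(\Ccal)$. Its category $\Mod_A$ of modules in $\Ind(\Ccal)$ is compactly generated. Algebras under $A$ are the same as colimit-preserving monads on $\Mod_A$, and $A\mapsto\Mod_A$ turns pushouts into pullbacks along the restriction functors \cite[\S\S4.7--4.8]{HA}. We write $\bT M=\bigoplus_{j\geq0}M^j$ for the free algebra on $M$; its modules are the pairs $(X,\ MX\to X)$. For a localising invariant $E$ we put
\[
E(A):=E(\Mod_A),\qquad E(A\to B):=\fib\big(E(A)\to E(B)\big).
\]

\subsection{Gluing module categories}
Let $\rho\colon\Pcal\to\Acal$ be a functor of compactly generated stable categories which preserves limits and colimits, with left adjoint $\lambda$. By the Barr--Beck theorem, $\Mod_{\rho\lambda}$ is the localising subcategory of $\Pcal$ generated by the image of $\lambda$. It is generated by compact objects of $\Pcal$, and its right orthogonal is $\ker\rho$. So, with $L$ the reflection,
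\begin{equation}\label{eq:loc}
\Mod_{\rho\lambda}\longrightarrow\Pcal\xrightarrow{\ L\ }\ker\rho
\end{equation}
restricts to a Karoubi sequence on compact objects.

The next result is the theorem of Land and Tamme on Milnor contexts \cite{LT1,LT2}. We recall their argument in the generality we need.

\begin{prop}[Land--Tamme]\label{prop:LT}
For $i=1,2$, let $u_i\colon\Bcal_i\to\Acal$ be a functor of compactly generated stable categories which preserves limits and colimits, with left adjoint $l_i$. Let $v\colon\Bcal_1\to\Bcal_2$ preserve colimits, and let $\eta\colon u_1\to u_2v$ be a natural transformation. Let $\Bcal$ be the category of triples $(X_1,Y,\ vX_1\to Y)$ for which $u_1X_1\to u_2vX_1\to u_2Y$ is an equivalence. Then there is a monad $A'\simeq u_1l_1\times_{u_2vl_1}u_2l_2$ on $\Acal$ and a square
\[
\begin{tikzcd}
\Mod_{A'}\ar[r]\ar[d]&\Bcal_2\ar[d]\\
\Bcal_1\ar[r]&\Bcal
\end{tikzcd}
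\]
which every localising invariant sends to a cartesian square. The functors out of $\Mod_{A'}$ are induced by the projections $A'\to u_il_i$. Those into $\Bcal$ are left adjoint to the forgetful functors.
\end{prop}
\begin{proof}
Let $\Pcal$ be the category of all triples $Z=(X_1,Y,\ vX_1\to Y)$, and write $X_2=\fib(vX_1\to Y)$. Limits and colimits are computed on $X_1$ and $Y$. These two projections have fully faithful left adjoints $s_1X=(X,vX,\id)$ and $s_2Y=(0,Y,0)$. We have $\map(s_1X,s_2Y)\simeq0$ and a natural fibre sequence
\begin{equation}\label{eq:sod}
s_2X_2\to s_1X_1\to Z .
\end{equation}
So $\Pcal$ is compactly generated, and by additivity $(X_1,X_2)$ induces an equivalence $E(\Pcal)\simeq E(\Bcal_1)\oplus E(\Bcal_2)$.

The functor $\rho Z=\fib(u_1X_1\to u_2Y)\simeq u_1X_1\times_{u_2vX_1}u_2X_2$ preserves limits and colimits and has kernel $\Bcal$. By \eqref{eq:sod}, its left adjoint $\lambda$ sends $W$ to the object with $X_i=l_iW$ and with $X_2\to vX_1$ the mate of $\eta$. Put $A'=\rho\lambda$.

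The functor $Z\mapsto(Ls_2X_2\to Ls_1X_1)$ maps \eqref{eq:loc} to the sequence $\Bcal\to\Bcal^{\Delta^1}\to\Bcal$ given by the diagonal and the cofibre, and it induces the identity on the third terms. Hence $E(A')$ is the pullback of $E(\Bcal_1)\oplus E(\Bcal_2)\to E(\Bcal)\oplus E(\Bcal)$ along the diagonal, as claimed.
\end{proof}

\begin{cor}\label{cor:pushout}
For a span of algebras $B_1\leftarrow A\to B_2$ there is a map of algebras $A\to A'$ with
\[
A'/A\simeq\Omega\,(B_2/A)\otimes_A(B_1/A),
\]
such that the total cofibre of $E$ on the pushout square is $\Sigma\,\cofib(E(A)\to E(A'))$. This is natural in the span.
\end{cor}
\begin{proof}
Take $\Acal=\Mod_A$, $\Bcal_i=\Mod_{B_i}$, $v=l_2u_1$ and $\eta$ the unit. Then $\Bcal=\Bcal_1\times_\Acal\Bcal_2$ is the category of modules over the pushout, and $A'\simeq B_1\times_{B_2\otimes_AB_1}B_2$. Both formulas follow. For naturality, $\Pcal$ is the category of triples $(X_1,Y,\ u_1X_1\to u_2Y)$, and the functors $X_1$, $Y$ and $\rho$ commute with restriction along a map of spans. Passing to left adjoints shows that \eqref{eq:loc} and \eqref{eq:sod} are natural.
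\end{proof}

For a map $J\to A$ from a bimodule to an algebra, put $A\mm J:=A\amalg_{\bT J}1$. Its modules are the $A$-modules $X$ with a nullhomotopy of $JX\to X$. We recall two standard filtrations, valid in any presentably monoidal stable category.

\begin{lmm}\label{lmm:filtration}
\leavevmode
\begin{enumerate}
\item The algebra $A\mm J$ has an exhaustive increasing filtration with graded pieces $A(\Sigma J\,A)^k$ for $k\geq0$.
\item The algebra $B_1\amalg_AB_2$ has an exhaustive increasing filtration whose stage $1$ is the pushout of bimodules $B_1\cup_AB_2$. For $k\geq2$, its $k$-th graded piece is the sum of the two alternating tensor products over $A$ of length $k$ in $B_1/A$ and $B_2/A$.
\end{enumerate}
\end{lmm}
\begin{proof}
Form the pushouts in filtered algebras, with $A$ in filtration $0$, with $J$ in filtration $1$, and with $B_i$ filtered as $A\to B_i=B_i=\cdots$. The colimit and associated graded functors are monoidal and preserve colimits, so they preserve pushouts of algebras. In (1) the attaching map becomes null on the associated graded, which is therefore $A\amalg\bT(\Sigma J)$. In (2) we obtain the coproduct of the augmented $A$-algebras $A\oplus B_i/A$. These coproducts are the stated sums of words, as one checks on free algebras and extends by sifted colimits.
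\end{proof}

\subsection{The connectivity estimate}\label{ssec:estimate}
For the rest of this section, $E$ is either $\Omega\Kth$ or $\THH$. Both have the following property.
\begin{itemize}
\item[$(*)$] If $R'\to R$ is a map of connective rings with $c$-connective fibre, where $c\geq1$, then $E(R'\to R)$ is $c$-connective.
\end{itemize}
For $\THH$ this is read off from the cyclic bar construction. For K-theory it goes back to Waldhausen; see \cite[Lemma 2.4]{LT1}.

\begin{prop}\label{prop:estimate}
Let $(S,\Phi)$ be a gauge on $\Ccal$, and let $B$ be an algebra such that $\fib(1\to B)$ is $c$-small, with $c\geq1$. Then $E(1\to B)$ is $c$-connective.
\end{prop}
\begin{proof}
Call the bimodules $e=\Sigma^jx\otimes\phi$ with $x\in S$, $\phi\in\Phi$ and $j\geq c$ \emph{cells}. The small object argument for the maps $\bT e\to1$ gives a factorisation $1\to A_\infty\to B$. The first map is a transfinite composite of maps $A\to A\mm e$, and every map from a cell to $F=\fib(A_\infty\to B)$ is null.

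By Lemmas~\ref{lmm:filtration}(1) and~\ref{lmm:gauge}(1) and transfinite induction, every stage $A$ satisfies $A/1\in\Ncal_{c+1}$. So $F$ lies in $\Ncal_c$, being an extension of $A_\infty/1$ by $\fib(1\to B)$. But $F$ is right orthogonal to $\Ncal_c$. Hence $F\simeq0$ and $A_\infty\simeq B$. Since $E$ preserves filtered colimits, it suffices to show that $E(A\to A\mm e)$ is $c$-connective at each stage.

Write $e=x\otimes\psi$ with $\psi=\Sigma^j\phi$. The attaching map $e\to A$ gives a natural map $\psi(X)\to\map(x,X)$ for $X\in\Mod_A$. Apply Proposition~\ref{prop:LT} with
\[
\Bcal_1=\Mod_A,\quad \Acal=\Bcal_2=\Sp,\quad u_1=\map(x,-),\quad u_2=\id,\quad v=\cofib(\psi\to u_1).
\]
An object of $\Bcal$ is an $A$-module $X$ with a retraction of $u_1X\to vX$. This is the same as a nullhomotopy of $\psi(X)\to\map(x,X)$, or equivalently of $eX\to X$. So $\Bcal\simeq\Mod_{A\mm e}$. The monad $A'$ is a ring spectrum, and we obtain
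\[
E(A\to A\mm e)\simeq E(A'\to\bS),\qquad \fib(A'\to\bS)\simeq\psi(Ax).
\]
The spectrum $\psi(Ax)$ is an extension of $\psi((A/1)x)$ by $\psi(x)$, so it is $c$-connective by Lemma~\ref{lmm:gauge}(1). We conclude by $(*)$.
\end{proof}

\subsection{Cubes of algebras}
Fix a bimodule $M$ and an $M$-stable gauge $(S,\Phi)$. Let $\Gamma$ be a finite set with two functions $s,w\colon\Gamma\to\Z_{\geq1}$, which we extend additively to subsets. For a $\Gamma$-cube $Y$ of bimodules and $U\subseteq\Gamma$, let $\overline Y(U)$ be the total cofibre of the face spanned by the subsets of $U$. Define
\[
\Kcal^m_\Gamma:=\big\{\,Y\ \big|\ \overline Y(U)\in\Sigma^{s(U)}\Wcal^{m+w(U)}\text{ for all }U\subseteq\Gamma\,\big\}.
\]
These classes decrease with $m$ and are closed under colimits and extensions. For the pointwise product we have
\begin{equation}\label{eq:mult}
1\in\Kcal^0_\Gamma,\qquad\Kcal^a_\Gamma\,\Kcal^b_\Gamma\subseteq\Kcal^{a+b}_\Gamma .
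\end{equation}
Indeed, let $N[U]$ be the cube which is constantly $N$ on the subsets containing $U$ and zero elsewhere. Then $\overline{N[U]}(V)$ is $N$ for $V=U$ and zero otherwise, and every cube $Y$ is an iterated extension of the cubes $\overline Y(U)[U]$. So \eqref{eq:mult} follows from $N[U]\,N'[V]\simeq(NN')[U\cup V]$ and the subadditivity of $s$ and $w$.

\begin{thm}\label{thm:cube}
Let $\Gamma$ be nonempty, and let $X$ be a $\Gamma$-cube of algebras which lies in $\Kcal^0_\Gamma$. If $M^{w(\Gamma)}$ is $c$-small with $c\geq1$, then the total cofibre of $E(X)$ is $(c+s(\Gamma))$-connective.
\end{thm}
\begin{proof}
We argue by induction on $|\Gamma|$. If $|\Gamma|=1$, then $X$ is a map $A\to B$ with $A\in\Wcal^0$ and with fibre $J\in\Sigma^{s-1}\Wcal^w$. Let $l\dashv u$ be the free-forgetful adjunction of $\Mod_A$. By stability of the gauge, $\phi(Ax)$ is connective for $x\in S$ and $\phi\in\Phi$. So $(lS,\Phi u)$ is a gauge on $\Mod_A^\omega$.

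By the bar resolution on both sides, the endofunctor $J\otimes_A-$ of $\Mod_A$ is a colimit of the functors $lA^aJA^bu$. Lemma~\ref{lmm:gauge}(2) gives $A^aJA^b\in\Sigma^{s-1}\Wcal^w\subseteq\Ncal_{c+s-1}$, and $l(x\otimes\phi)u\simeq lx\otimes\phi u$. Hence $J\otimes_A-$ is $(c+s-1)$-small. By Proposition~\ref{prop:estimate}, applied to $\Mod_A^\omega$, the spectrum $E(A\to B)$ is $(c+s-1)$-connective, as required.

Now let $\Gamma=\{1,2\}\amalg\Gamma'$. Write $\Kcal^m=\Kcal^m_{\Gamma'}$, $s'=s(1)+s(2)$ and $w'=w(1)+w(2)$. View $X$ as a square of $\Gamma'$-cubes of algebras, with initial vertex $A$, middle vertices $B_1,B_2$ and final vertex $D$. The hypothesis says that
\[
A\in\Kcal^0,\qquad B_i/A\in\Sigma^{s(i)}\Kcal^{w(i)},\qquad D/(B_1\cup_AB_2)\in\Sigma^{s'}\Kcal^{w'} .
\]
By the bar construction, \eqref{eq:mult} also holds for tensor products over $A$. Let $B=B_1\amalg_AB_2$. Lemma~\ref{lmm:filtration}(2) gives $B/(B_1\cup_AB_2)\in\Sigma^{s'}\Kcal^{w'}$. With $A'$ as in Corollary~\ref{cor:pushout}, we deduce
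\[
B\in\Kcal^0,\qquad D/B\in\Sigma^{s'}\Kcal^{w'},\qquad A'/A\in\Sigma^{s'-1}\Kcal^{w'} .
\]
So $B\to D$ and $A\to A'$ are cubes of dimension $|\Gamma|-1$ which satisfy the hypothesis, with values $(s',w')$ and $(s'-1,w')$ in the new direction. By induction, the total cofibres $Z$ and $Z'$ of $E$ on these cubes are respectively $(c+s(\Gamma))$-connective and $(c+s(\Gamma)-1)$-connective. By Corollary~\ref{cor:pushout}, the total cofibre of $E(X)$ is an extension of $Z$ by $\Sigma Z'$.
\end{proof}

\begin{prop}\label{prop:tower}
Let $A\to B$ be a map of algebras with $A\in\Wcal^0$ and with fibre in $\Wcal^1$. Regard $E$ as a functor on algebras over $B$. If $M^{n+1}$ is $c$-small with $c\geq1$, then the maps $E(A)\to\rT_nE(A)$ and $E(A)\to\rP_nE(A)$ have $c$-connective fibres.
\end{prop}
\begin{proof}
For $k\geq0$, say that $A$ has \emph{level $k$} if $A\in\Wcal^0$ and $\fib(A\to B)\in\Sigma^k\Wcal^1$. For such an $A$, take $\Gamma=\{0,\dots,n\}$, $s=k+1$ and $w=1$. For $t\in\Gamma$, let $B_t$ be the cube with value $B$ on the subsets containing $t$ and $A$ elsewhere. It lies in $\Kcal^0_\Gamma$, and so does the constant cube $A$. The cube $X(U)=A*U$ is the pushout of the $B_t$ under $A$, so it lies in $\Kcal^0_\Gamma$ by \eqref{eq:mult} and Lemma~\ref{lmm:filtration}(2).

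Let $\Theta=\fib(E\to\rT_nE)$. Then $\Theta(A)$ is the total fibre of $E(X)$, which is $(c+(n+1)k)$-connective by Theorem~\ref{thm:cube}. Moreover, for $t\in U$ the map $A*U\to B$ has the section $A*\{t\}\to A*U$. The cofibre of this section is an iterated extension of bimodules $\overline X(V)$ with $V\neq\emptyset$. Hence $A*U$ has level $k+1$ for $U\neq\emptyset$.

Now let $A$ have level $0$. Since joins commute with each other, the fibre of $\rT_n^kE(A)\to\rT_n^{k+1}E(A)$ is $\rT_n^k\Theta(A)$. This is obtained from values of $\Theta$ at level $k$ by taking $k$ limits over punctured $(n+1)$-cubes. Each limit lowers connectivity by at most $n$. So $\rT_n^k\Theta(A)$ is $(c+k)$-connective, and the result follows.
\end{proof}

\section{The Taylor tower of laced K-theory}

We now transfer these estimates from free algebras to laced categories, and prove Theorems~\ref{thm:remainder} and~\ref{thm:radius}.

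\subsection{Nilpotent laced objects}
In this subsection $E$ is any localising invariant. Let $\Nil(\Ccal,M)\subseteq\Lace(\Ccal,M)$ be the thick subcategory generated by the objects $(X,0)$. Let $E^{\nil}(\Ccal,M)$ and $E^{\cyc}(\Ccal,M)$ be the fibres of the maps from $E(\Nil(\Ccal,M))$ and $E(\Lace(\Ccal,M))$ to $E(\Ccal)$. We omit $\Ccal$ when it is fixed. Part (1) of the next lemma is the known relation between tensor algebras and nilpotent endomorphisms; see \cite{LT2} for rings and \cite{He} for monads.

\begin{lmm}\label{lmm:nil}
\leavevmode
\begin{enumerate}
\item There are natural equivalences $E^{\nil}(M)\simeq E(1\to\bT M)\simeq\Omega E(\bT M\to1)$.
\item The map $\rP_nE^{\nil}\to\rP_nE^{\cyc}$ is an equivalence for all $n$.
\item If $M$ is topologically nilpotent, then $\Nil(\Ccal,M)=\Lace(\Ccal,M)$.
\end{enumerate}
\end{lmm}
\begin{proof}
(1) Apply Proposition~\ref{prop:LT} with $u_1=u_2=\id_{\Ind(\Ccal)}$ and $\eta$ the inclusion $1\to v=1\oplus M$. Then $\Bcal\simeq\Mod_{\bT M}$. The category $\Lace(\Ccal,M)$ embeds fully in $\Pcal^\omega$, by sending $(X,f)$ to the object with $X_1=X_2=X$ and with $X_2\to vX_1$ equal to $(\id,f)$. Under this embedding $\lambda X=(X,0)$. So $\Mod_{A'}\simeq\Ind(\Nil(\Ccal,M))$, and the claim follows.

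(2) For $U\neq\emptyset$ the map $M\to M*U$ factors through $0$. So $\Lace(\Ccal,M)\to\Lace(\Ccal,M*U)$ lands in the full subcategory $\Nil(\Ccal,M*U)$. We obtain a sequence
\[
E^{\nil}\to E^{\cyc}\to\rT_nE^{\nil}\to\rT_nE^{\cyc}
\]
in which the composites of two consecutive maps are the canonical ones. These are inverted by $\rP_n$, and we conclude by two-out-of-six.

(3) Let $N=M^k$ be $1$-small for a gauge $(S,\Phi)$, and let $(X,f)$ be a laced object. Put $Y=\colim_jN^jX$, the colimit along the iterates of $f$, so that $Y\simeq NY$. The object $NX$ lies in the localising subcategory generated by $S$. Hence $X\to NX$ factors through an object $X'$ of the thick subcategory generated by $S$, and $Y\simeq\colim_jN^jX'$.

For $\phi\in\Phi$, the connectivity of $\phi(N^jX')$ tends to infinity by Lemma~\ref{lmm:gauge}(1), so $\phi(Y)\simeq0$. It follows that $Y\simeq NY\simeq0$. As $X$ is compact, some iterate $X\to M^mX$ of $f$ is null.

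By \eqref{eq:sod}, the spectrum of maps in $\Pcal$ from $(X,f)$ to a $\bT M$-module $(Z,\ a\colon MZ\to Z)$ is the fibre of the endomorphism $1+\theta$ of $\map(X,Z)$, where $\theta(h)=a\circ Mh\circ f$. Since $\theta^m\simeq0$, this fibre vanishes. So $(X,f)$ is a compact object of the left orthogonal $\Ind(\Nil(\Ccal,M))$ of $\Bcal$, and therefore lies in $\Nil(\Ccal,M)$.
\end{proof}

The following splitting is the analogue of $1-M-N=(1-N(1-M)^{-1})(1-M)$. For related decompositions over discrete rings, see \cite{LMsum}.

\begin{lmm}\label{lmm:split}
There is a natural equivalence $E^{\nil}(M\oplus N)\simeq E^{\nil}(M)\oplus E^{\nil}(N\,\bT M)$. Consequently:
\begin{enumerate}
\item $E^{\nil}(N_1\cdots N_n)$ is a natural retract of $E^{\nil}(N_1\oplus\dots\oplus N_n)$;
\item $\partial_nE^{\cyc}(N_1,\dots,N_n)\simeq\bigoplus_\sigma\partial_1E^{\cyc}(N_1N_{\sigma(2)}\cdots N_{\sigma(n)})$, where $\sigma$ runs over the permutations of $\{2,\dots,n\}$.
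\end{enumerate}
\end{lmm}
\begin{proof}
Let $H$ be the free algebra on the $(\Ccal\times\Ccal)$-bimodule $(X,Y)\mapsto(MX\oplus Y,\,NX)$. An $H$-module is a pair $(X,Y)$ with maps $MX\to X$, $Y\to X$ and $NX\to Y$. Apply \eqref{eq:loc} to the two functors $(X,Y)\mapsto X$ and $(X,Y)\mapsto Y$. Their kernels are $\Ind(\Ccal)$ and $\Mod_{\bT M}$. Their monads are the diagonal entries of $H$, which are sums over closed paths in a quiver with two vertices. Cutting a path at each return to its starting point identifies these monads with $\bT(M\oplus N)$ and $\bT(N\,\bT M)$.

Comparing with the same sequences for the unit algebra of $\Ccal\times\Ccal$, we get an equivalence $E^{\nil}(M\oplus N)\simeq E(1\to H)$ and a fibre sequence
\[
E^{\nil}(N\,\bT M)\to E(1\to H)\to E^{\nil}(M).
\]
The second map is an equivalence for $N=0$, so it splits by naturality.

Now take $N=N_1$ and $M=N_2\oplus\dots\oplus N_n$. Then $N_1\cdots N_n$ is a summand of $N\,\bT M$, which gives (1). For (2), we may work with $E^{\nil}$ by Lemma~\ref{lmm:nil}(2). Since $\partial_1E^{\nil}$ preserves colimits, linearising in $N_1$ gives the sum of the $\partial_1E^{\nil}(N_1W)$ over all words $W$ in $N_2,\dots,N_n$. Taking the cross-effect removes the words which omit a letter. Linearising in the other variables removes those which repeat one.
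\end{proof}

\subsection{The remainder term}

\begin{proof}[Proof of Theorem~\ref{thm:remainder}]
The bimodule $M$ is topologically nilpotent, so by Lemma~\ref{lmm:nil} we may replace $\Kth^{\cyc}$ by the functor $N\mapsto\Omega\Kth(\bT N\to1)$. The functor $\bT$, from bimodules to algebras over $1$, preserves pushouts and the final object. Hence precomposition with $\bT$ commutes with $\rP_n$. Now apply Proposition~\ref{prop:tower} to $E=\Omega\Kth$ and the map $\bT M\to1$. The last assertion follows from Lemma~\ref{lmm:gauge}(2).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cases}]
For (1), use the empty gauge, for which $0$ is $c$-small for every $c$. In (2) and (3) we have $1\in\Fcal_{-d}$ by Example~\ref{ex:bounded}. In (2), Lemma~\ref{lmm:duality}(1) shows that $M=1\cdot M$ is $(c-d)$-small. By Lemma~\ref{lmm:gauge}, $M^{n+1}$ is then $(n+1)(c-d)$-small for an $M$-stable gauge. In (3), suppose that $M^m\in\bB_{d+1}$ for $m\geq k\geq1$. The set $G$ and the functors $\Sigma^{-d-1}\map(x,M^m-)$, for $x\in G$ and $m\geq k$, form an $M$-stable gauge for which $M^k=1\cdot M^k$ is $1$-small.
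\end{proof}

\begin{ex}\label{ex:sharp}
Let $\Ccal=\Perf(\bS)$ and $M=(\Sigma^c\bS)^{\oplus(n+1)}$ with $c\geq1$. By Lemma~\ref{lmm:split}(2), the layer $\rD_{n+1}\Kth^{\cyc}(M)$ has $\Sigma^{(n+1)c}\bS$ as a retract. Since $\rR_{n+1}(\Ccal,M)$ is $(n+2)c$-connective, we get $\pi_{(n+1)c}\rR_n(\Ccal,M)\neq0$. So the estimate cannot be improved for any $n$.
\end{ex}

\begin{ex}
The Brown--Comenetz dual $I=\bS^*$ is not bounded below and satisfies $I\otimes I\simeq0$ \cite[\S7]{HP}. So $\bT I=\bS\oplus I$, and Corollary~\ref{cor:cases}(1) and Lemma~\ref{lmm:nil} give $\Kth(\bS\oplus I)\simeq\Kth(\bS)\oplus\Sigma I$.
\end{ex}

\subsection{The radius of convergence}
We show that the conditions of Theorem~\ref{thm:radius} are equivalent to each other and to:
\begin{enumerate}
\item[(iv)] every $M\in\bB_c$ is topologically nilpotent.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:radius}]
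(i)$\Rightarrow$(iv). Let $M\in\bB_c$. We claim that the connectivity of $\THH(\Ccal,M^nN)$ tends to infinity uniformly for $N\in\bB_0$. Otherwise, choose counterexamples $N_n$ for infinitely many $n$. Then $M'=M\oplus\bigoplus_n\Sigma^cN_n$ lies in $\bB_c$ and violates (i), because $\Sigma^cM^nN_n$ is a retract of $(M')^{n+1}$.

By the claim and Lemma~\ref{lmm:duality}(2), we have $M^n\in\Fcal_1$ for large $n$. Next, for $x,y\in G$ the bimodule $N=\Sigma^{-2c}My\otimes\map(x,M-)$ lies in $\bB_0$, and \eqref{eq:rankone} gives
\[
\THH(\Ccal,M^nN)\simeq\Sigma^{-2c}M^{n+2}(x,y).
\]
So $M^n\in\bB_0$ for large $n$. Choose $k\geq1$ such that both statements hold for all $n\geq k$. Then $G$ and the functors $\map(x,M^m-)$, for $x\in G$ and $m\geq k$, form an $M$-stable gauge. By Lemma~\ref{lmm:duality}(1), $M^{2k}=M^kM^k$ is $1$-small for this gauge.

(iv)$\Rightarrow$(iii). For each $M\in\bB_c$, the connectivity of $\rR_n(\Ccal,M)$ tends to infinity by Theorem~\ref{thm:remainder} and Lemma~\ref{lmm:gauge}(2). This is uniform in $M$, because the members of any sequence in $\bB_c$ are retracts of their sum, which lies in $\bB_c$.

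(iii)$\Rightarrow$(ii) follows from the Milnor sequence.

(ii)$\Rightarrow$(i). Suppose that $M\in\bB_c$ violates (i). By Lemma~\ref{lmm:duality}(1), there are an integer $a$ and an infinite set $\Lambda$ of integers $n\geq2$ such that $M^{n-1}\notin\Fcal_a$. Fix $j\geq\max(1,a+c)$. We will construct, for each $n\in\Lambda$, a K-theory class of degree $j$ which is first detected at the $n$-th stage of the tower.

Apply Lemma~\ref{lmm:duality}(2) to $P=M^{n-1}$. It provides $i<a$, a map $P'\to M^{n-1}$ and a bimodule $N$. Put $N_n=\Sigma^{j-i}N\in\bB_c$. Then $P'N_n$ is $j$-small, and
\[
\pi_j\THH(\Ccal,P'N_n)\to\pi_j\THH(\Ccal,M^{n-1}N_n)
\]
is nonzero. By Lemma~\ref{lmm:gauge} and Theorem~\ref{thm:remainder}, $\rR_1(\Ccal,P'N_n)$ is $2j$-connective. So the trace map for $P'N_n$ is surjective on $\pi_j$, and its source is $\Kth^{\nil}(P'N_n)$ by Lemma~\ref{lmm:nil}(3). We obtain a class $\zeta_n\in\pi_j\Kth^{\nil}(M^{n-1}N_n)$ with nonzero trace.

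Consider the retract diagram of Lemma~\ref{lmm:split}(1), followed by the trace:
\[
\Kth^{\nil}(Q_1\cdots Q_n)\xrightarrow{\iota}\Kth^{\nil}(Q_1\oplus\dots\oplus Q_n)\to\Kth^{\nil}(Q_1\cdots Q_n)\to\THH(\Ccal,Q_1\cdots Q_n).
\]
These are functors on $\BiMod(\Ccal)^n$. The first is reduced in each variable, so its $(n-1)$-excisive approximation vanishes. The last is exact in each variable, so it is $n$-excisive \cite[\S6.1.3]{HA}. Excisive approximation commutes with precomposition by the sum functor. Put $L_n=M^{\oplus(n-1)}\oplus N_n$ and $\xi_n=\iota(\zeta_n)$. Using Lemma~\ref{lmm:nil}(2), we conclude that $\xi_n$ has zero image in $\pi_j\rP_{n-1}\Kth^{\cyc}(L_n)$ and nonzero image in $\pi_j\rP_n\Kth^{\cyc}(L_n)$.

Let $L_\infty=\bigoplus_{n\in\Lambda}L_n\in\bB_c$. The partial sums $\sum_{n\leq m}\xi_n\in\pi_j\rP_m\Kth^{\cyc}(L_\infty)$ are compatible as $m$ varies, so they lift to a class
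\[
\xi\in\pi_j\lim_m\rP_m\Kth^{\cyc}(L_\infty).
\]
For every $n\in\Lambda$, the projection $L_\infty\to L_n$ sends $\xi$ to a class whose image in $\pi_j\rP_n\Kth^{\cyc}(L_n)$ is nonzero. On the other hand, $\Kth^{\cyc}(\Ccal,-)$ preserves filtered colimits, since $\Kth$ and $\Lace(\Ccal,-)$ do. So any class in $\pi_j\Kth^{\cyc}(L_\infty)$ comes from a finite subsum, and almost all of the projections send it to zero. Hence $\xi$ does not come from $\pi_j\Kth^{\cyc}(L_\infty)$, and (ii) fails.
\end{proof}

\begin{ex}
For a nonzero connective commutative ring $R$, the tower converges on $\bB_c$ exactly when $c\geq1$, since $M=R$ violates (i). Now let $R=\Q\oplus\Sigma^{-2}\Q$. The bimodule $M=\Sigma^c\Q$ has rank one, and $\THH(R,M^n)\simeq(\Sigma^c\Q\otimes_R\Q)^{\otimes n}$ is not bounded below. So the tower converges on no ball, although $R$ is bounded below.
\end{ex}

\begin{ex}\label{ex:flat}
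Let $k=\Q(t)$, and let $M$ be the bimodule $k$ with one action twisted by $t\mapsto t+1$. The element $t\otimes1-1\otimes t$ acts by $0$ on $k$ and by $\pm n$ on $M^n$. So $\THH(k,M^n)\simeq0$ for all $n\geq1$, and the Taylor tower vanishes at $M$ by Lemma~\ref{lmm:split}(2). However, the exact functor $\Lace(\Perf(k),M)\to\Perf(k)$ given by $(X,f)\mapsto\colim_nM^nX$ sends the class $[(k,1)]-[(k,0)]$ to $1\in\Kth_0(k)$. So $\pi_0\Kth^{\cyc}(\Perf(k),M)\neq0$.
\end{ex}

\section{The cyclotomic trace}

In this section we prove Theorem~\ref{thm:DGM}. Following Goodwillie's strategy, we compare K-theory and $\TC$ one layer at a time.

\subsection{Comparing the layers}
Let $\Ecal$ be the category of triples $(X,Y,\ X\to\TC(Y))$, where $X$ is a spectrum and $Y$ is a cyclotomic spectrum. Since $\TC$ is a right adjoint, $\Ecal$ is presentable and stable, and its colimits are computed on $X$ and $Y$. The cyclotomic trace makes $\bfE=(\Kth,\THH)$ a localising invariant with values in $\Ecal$. Call a triple \emph{good} if its structure map is an equivalence. The good triples form a thick subcategory. Connectivity conditions on a triple refer to both $X$ and $Y$.

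\begin{lmm}\label{lmm:good}
\leavevmode
\begin{enumerate}
\item Let $Z\to Z_n$ be a map from a triple to a tower of good triples. If the connectivity of the fibres tends to infinity, then $Z$ is good.
\item If $Z$ is a bounded below good triple with an action of $\Sigma_n$, then $Z_{h\Sigma_n}$ is good.
\end{enumerate}
\end{lmm}
\begin{proof}
Recall that $\TC(Y)=\fib\big(Y^{hS^1}\to\prod_p(Y^{tC_p})^{hS^1}\big)$. For (1), let $(X_n,Y_n)$ be the tower of fibres. The limits of $X_n$, $Y_n$ and $(Y_n)_{hC_p}$ vanish by connectivity. Hence so do those of $Y_n^{tC_p}$ and $\TC(Y_n)$, and the claim follows.

For (2), we must show that the cofibre $W$ of $\TC(Y)_{h\Sigma_n}\to\TC(Y_{h\Sigma_n})$ vanishes. For each prime $p$, the functor $\TC/p$ preserves colimits of connective cyclotomic spectra \cite[\S2]{CMM}. So $W$ is rational, and it suffices to show that $\map(\Q,W)\simeq0$.

For bounded below $Y$, the spectrum $Y^{tC_p}$ is $p$-complete \cite[Lemma I.2.9]{NS}. Hence $\map(\Q,\TC(Y))\simeq\map(\Q,Y)^{hS^1}$, and likewise for $Y_{h\Sigma_n}$. The functor $\map(\Q,-)$ commutes with $(-)_{h\Sigma_n}$ on bounded below spectra, such as $Y$ and $\TC(Y)\simeq X$, because it lowers connectivity by at most one and $B\Sigma_n$ has finite skeleta. Finally, on rational spectra $(-)_{h\Sigma_n}\simeq(-)^{h\Sigma_n}$ commutes with $(-)^{hS^1}$.
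\end{proof}

The next lemma is a form of Hesselholt's theorem that stable $\TC$ is $\THH$ \cite{Hes}.

\begin{lmm}\label{lmm:derivative}
For every laced category $(\Dcal,N)$, the triple $\partial_1\bfE^{\cyc}(\Dcal,N)$ is good. It is bounded below if $\THH(\Dcal,N)$ is.
\end{lmm}
\begin{proof}
Write the triple as $(X,Y)$. By \eqref{eq:HNS} we have $X\simeq\THH(\Dcal,N)$. By \cite[Proposition 2.1]{Ramzi}, $Y$ is naturally the spectrum with $S^1$-action coinduced from $\THH(\Dcal,N)$. This gives the second claim. It also gives $Y^{tC_p}\simeq0$, and so $\TC(Y)\simeq Y^{hS^1}\simeq\THH(\Dcal,N)$.

Thus both sides of $X\to\TC(Y)$ preserve colimits in $N$. Both also invert the laced functors $(\Perf(\bS),\map(x,y))\to(\Dcal,y\otimes\map(x,-))$ of \cite[\S5.2]{HNS}, because $\THH$ does. So we may assume that $(\Dcal,N)=(\Perf(\bS),1)$, where the structure map is a self-map of $\bS$. The counit $(\Lace(\Dcal,N),1)\to(\Dcal,N)$ induces a map $Y\to\THH(\Dcal,N)=\bS$. The composite $X\to\TC(Y)\to Y\to\bS$ sends the class of $[(\bS,\id)]-[(\bS,0)]$ to $1$. So the structure map has degree $\pm1$.
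\end{proof}

\subsection{The Dundas--Goodwillie--McCarthy theorem}

\begin{prop}\label{prop:DGM}
Let $M$ be a topologically nilpotent $\Ccal$-bimodule such that $\THH(\Ccal,M^m)$ is bounded below for each $m\geq2$. Let $A\to B$ be a map of algebras with $A\in\Wcal^0$ and with fibre in $\Wcal^1$. Then $\bfE(A\to B)$ is good.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:DGM} given Proposition~\ref{prop:DGM}]
Take $\Ccal=\Perf(A)$, so that $A$ is the unit algebra $1$. In case (a), apply the proposition with $M=I$.

In case (b), take $M=\Sigma I$ and factor the map as $1\to1\mm I\to B$. The filtration of $1\mm I$ in Lemma~\ref{lmm:filtration}(1) has graded pieces $M^k$, and its stage $1$ is $\cofib(I\to1)$, which maps to $B$ by an equivalence. So $1\mm I\in\Wcal^0$, and the fibre of $1\mm I\to B$ lies in $\Wcal^2$. Hence $\bfE(1\mm I\to B)$ is good.

Now apply Proposition~\ref{prop:LT} with $u_1=u_2=\id$ and $\eta$ the unit $1\to v=B$. Then $\Bcal\simeq\Mod_{1\mm I}$, and $A'$ is the pullback ring $A\times_BA$ \cite[Lemma 1.7]{LT1}. So
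\[
\bfE(1\to1\mm I)\simeq\bfE(A\times_BA\to A).
\]
A square-zero extension becomes trivial when pulled back along itself, so $A\times_BA\simeq A\oplus I\simeq A\times_{A\oplus M}A$ over $A$. The displayed formula for the map $A\to A\oplus M$ then gives $\bfE(1\to1\mm I)\simeq\bfE(1\to\bT M)$. This is good by the proposition, applied to $\bT M\to1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:DGM}]
By Proposition~\ref{prop:tower} and Lemma~\ref{lmm:gauge}(2), the fibres of $\bfE(A)\to\rT_n\bfE(A)$ and of $\bfE(A)\to\rP_n\bfE(A)$ have connectivity tending to infinity with $n$. The $\rT_n\bfE(A)$ form a tower in $n$. By Lemma~\ref{lmm:good}(1), it therefore suffices to treat the maps $A*U\to B$ with $U\neq\emptyset$. As we saw in the proof of Proposition~\ref{prop:tower}, these satisfy the same hypotheses and have sections. So we may assume that $A$ is an augmented $B$-algebra. By Lemma~\ref{lmm:good}(1) again, it suffices to show that $\rD_n\bfE(A)$ is good for each $n\geq1$.

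Put $\Dcal=\Mod_B^\omega$. The stabilisation of the category of augmented $B$-algebras is $\BiMod(\Dcal)$ \cite[Theorem 7.3.4.13]{HA}. The stabilisation functor $q$ is left adjoint to the trivial square-zero extension, so $q\bT\simeq\id$, where $\bT$ is now formed over $\Dcal$. The functor $\partial_n\bfE$ on augmented $B$-algebras preserves colimits in each variable, so it factors through $q$ in each variable. We identify the factorisation by evaluating on free algebras. With $N=qA$, Lemmas~\ref{lmm:nil} and~\ref{lmm:split}(2) then give
\[
\rD_n\bfE(A)\simeq Z_{h\Sigma_n},\qquad Z\simeq\Sigma\,\partial_1\bfE^{\cyc}(\Dcal,N^n)^{\oplus(n-1)!},
\]
where the second equivalence ignores the action. The triple $Z$ is good by Lemma~\ref{lmm:derivative}, which settles the case $n=1$. By Lemma~\ref{lmm:good}(2), it remains to show that $\THH(\Dcal,N^n)$ is bounded below for $n\geq2$.

Let $l\dashv u$ be the free-forgetful adjunction of $\Mod_B$, and note that $B\in\Wcal^0$. Resolving $A$ by free augmented algebras shows that $N$ is a colimit of sums of positive tensor powers over $B$ of $\fib(A\to B)$. Hence $uN^nl\in\Wcal^n$. By the bar resolution and the cyclic invariance of $\THH$ \cite[\S5.2]{HNS}, the spectrum $\THH(\Dcal,N^n)$ is a colimit of the spectra
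\[
\THH(\Dcal,(lu)^{a+1}N^n)\simeq\THH(\Ccal,B^a\,uN^nl),\qquad a\geq0 .
\]
The coefficients on the right lie in $\Wcal^2$. The spectra $\THH(\Ccal,M^m)$ with $m\geq2$ are bounded below, and almost all of them are connective by Lemma~\ref{lmm:gauge}. So $\THH(\Ccal,-)$ is uniformly bounded below on $\Wcal^2$, which finishes the proof.
\end{proof}

\end{document}
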